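\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmin}{t_{\min}}
\newcommand{\tmax}{t_{\max}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Mixed Equilibria in Auctions with Pacing Strategies:\\ PPAD-Completeness with Two Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{Auctions with Pacing Strategies (APS) game}, each bidder picks one number and multiplies all her values by it to bid in $m$ first-price auctions. Filos-Ratsikas, Kokkalis and Latifian showed that pure equilibria may not exist, but that for a fixed number of bidders they can be found efficiently when they do. We determine the complexity of approximate \emph{mixed} equilibria, which always exist. First, we prove that finding one is PPAD-complete with only \emph{two bidders}, even for additive error $m^{1-\delta}$ with any constant $\delta\in(0,1)$. Then, we show that error $\eps m$ is achievable in polynomial time for every constant $\eps>0$ and any number of bidders, also in the Bayesian game with independent types. Finally, we extend the two-bidder hardness to independently drawn values, to all-pay auctions, and to every mixture of first-price and second-price payments other than the second-price auction itself.
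\end{abstract}

\section{Introduction}

Display advertising is sold through a vast number of first-price auctions. An advertiser commonly takes part in them through \emph{pacing}: she chooses one multiplier and bids that fraction of her value for every impression. The idea is much older than online advertising, and multiplicative bidding already appears in the work of Rothkopf~\cite{Rot69}. Its attraction is that a complicated bidding problem becomes the choice of a single number.

Does this also make the market easy to predict? Filos-Ratsikas, Kokkalis and Latifian~\cite{FKL26} introduced APS games to study the competition between utility-maximizing bidders who pace. They found that pure Nash equilibria can be absent, even approximately and even with two bidders. They proved that the existence question is NP-complete, and that it is in P when the number of bidders or items is fixed. This leaves open whether one can compute a stable outcome of \emph{every} market, for which the bidders must be allowed to randomize.

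There are reasons to expect a positive answer when there are few bidders. The known PPAD-hardness proofs for pacing and for single-item first-price auctions spend new bidders on each gate of a circuit, and second-price pacing equilibria become tractable once the number of bidders is fixed~\cite{Yan26}. Moreover, a two-bidder APS game is very far from an arbitrary bimatrix game. The allocation depends only on the ratio of the two multipliers, it is monotone in that ratio, and every item that one bidder gains is lost by the other.

We show that this expectation is wrong. Finding an equilibrium between two pacing bidders is as hard as finding one in an arbitrary bimatrix game.

\subsection{Our Contribution}

Values lie in $[0,1]$, so utilities and the optimal welfare $\opt$ lie in $[0,m]$.

\begin{itemize}
\item[-] First, on \emph{hardness}, our main result is that computing a mixed $m^{1-\delta}$-equilibrium of a two-bidder APS game is PPAD-complete for every constant $\delta\in(0,1)$ (Corollary~\ref{cor:complete}). The instances have no budgets, no reserve prices and no restrictions on the multipliers.

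\item[-] Second, on \emph{approximation}, we compute an $(\eps\cdot\opt)$-equilibrium in time $2^{\mathrm{poly}(1/\eps)}$ times a polynomial in the input size, for any number of bidders and items. We also obtain a polynomial-time approximation scheme (PTAS) for the Bayesian game proposed in~\cite{FKL26}, with independent types and regret measured ex ante (Theorem~\ref{thm:ptas}). Both problems therefore have a PTAS, but no fully polynomial one unless $\mathrm{PPAD}\subseteq\mathrm{FP}$.

\item[-] Third, on \emph{robustness}, two bidders remain hard when their values are drawn independently. They also remain hard under every payment rule that charges at most the bid and charges an unopposed bidder a fixed positive fraction of it, and for \emph{pure} equilibria of the Bayesian game (Section~\ref{sec:ext}).
\end{itemize}

The main difficulty is that there is nobody to build gadgets from. The two bidders who carry out the computation must also confine each other to the right multipliers, and they must do so in every approximate equilibrium. We arrange for each of them to randomize between two very different scales. Her bids on the large scale are rigid and act as reserve prices for her opponent. The computation takes place when both bid on their small scales.

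\subsection{Related Work}

We discuss work on pacing, on first-price auctions, and on the techniques that we build on.

\paragraph{Pacing equilibria.}
When multipliers are determined by budget exhaustion, first-price pacing equilibria are solutions of a convex program~\cite{CKP22}. Their second-price counterparts~\cite{CKSS22} are PPAD-hard to approximate~\cite{CKK21,CL25,Liu26}, but can be computed in polynomial time with a constant number of bidders~\cite{Yan26} or items~\cite{HYWL26}. The closest work to ours is~\cite{FKL26}, which treats pure equilibria. We use its model and its replication argument.

\paragraph{Computation in first-price auctions.}
Computing a Bayes-Nash equilibrium of a single-item first-price auction is PPAD-complete with subjective priors~\cite{FGHLP23}, with independent priors and a specially designed tie-breaking rule~\cite{CP23}, and with correlated priors~\cite{CCCPS26}. These reductions use unboundedly many bidders. Chen and Peng~\cite{CP23} also give a PTAS for independent priors and uniform tie-breaking. With discrete values and bids, deciding whether a pure equilibrium exists is NP-hard for two bidders~\cite{FGHK26}; there a strategy is an entire bidding function. To our knowledge, ours is the first PPAD-hardness result for a pacing model with a bounded number of bidders.

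\paragraph{Techniques.}
We reduce from \textsc{Pure-Circuit}~\cite{DFHM24}. The idea of making two players spread their probability evenly over blocks of actions comes from the hardness proofs for normal-form games~\cite{DGP09,CDT09}. For Bertrand networks, Hajiaghayi and Shin~\cite{HS26} pass through a game with finite menus and payoff offsets, combine two opposed interactions to control their effect on each player, and enforce the menus by anchors. Our proof has the same outline. Their anchors, however, consist of additional sellers, and our main work is to do without any. Limiting feedback by giving gadgets different weights is also used in~\cite{CCCPS26}. The equilibria of our base contest resemble those of Tullock contests in which one player mixes between zero and a single positive effort~\cite{Wan10}. Our PTAS uses sampling as in~\cite{LMM03}, followed by linear programming as in~\cite{AKK99}.

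\section{Preliminaries}

\paragraph{APS games.}
There are $n$ bidders and $m$ items, with rational values $v_{i,j}\in[0,1]$. Bidder $i$ picks $\alpha_i\in[0,1]$ and bids $\alpha_iv_{i,j}$ on item $j$. Among the bidders with positive value for $j$, the highest bid wins, and ties go to the smallest index. The winner pays her bid. Thus the utility of bidder $i$ is $1-\alpha_i$ times her total value for the items she wins. We write $\opt=\sum_j\max_i v_{i,j}$.

\paragraph{Equilibria.}
A \emph{mixed strategy} is a finitely supported distribution over actions, which algorithms represent as a list of rational actions and probabilities. Players randomize independently. In an APS game, one draw of the multiplier is used on all items.

\begin{definition}[Approximate equilibria]
A mixed profile is an \emph{$\eps$-Nash equilibrium} ($\eps$-NE) if no player can raise her expected utility by more than $\eps$ by deviating. It is \emph{$\eps$-well-supported} (an $\eps$-WSNE) if, for each player, no action is more than $\eps$ better than any action in her support.
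\end{definition}

\paragraph{Bayesian APS games.}
Here each bidder privately draws a \emph{type} $(v_{i,1},\dots,v_{i,m})$ from an explicitly given finite distribution, independently of the other bidders. A strategy assigns a mixed multiplier to each type. Utilities, deviation gains and $\opt$ are averaged over all types. Complete information is the case of one type per bidder.

\paragraph{Markets and contests.}
With two bidders, an item of \emph{ratio} $\theta>0$ and \emph{weight} $w$ is worth $\theta w$ to bidder 1 and $w$ to bidder 2. A \emph{market} is a finite measure $\mu$ on $(0,\infty)$ with bounded support, which records the weight at each ratio. If the multipliers are proportional to $s$ and $t$, bidder 1 wins the items with $\theta\ge t/s$. The conventions $0/0=0$ and $t/0=\infty$ for $t>0$ make this agree with the tie-breaking rule. At $\rho=t/s$, the values won by the two bidders are
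\[
F_\mu(\rho)=\int_{\theta\ge\rho}\theta\,d\mu(\theta),\qquad G_\mu(\rho)=\mu\{\theta:\theta<\rho\}.
\]
In the \emph{contest} $\mathcal C(\mu)$, the bidders choose \emph{efforts} $s,t\ge0$ and receive
\[
U_1(s,t)=F_\mu(t/s)-3s,\qquad U_2(s,t)=G_\mu(t/s)-t/2 .
\]
We write $x_+=\max(x,0)$, and $\E[f;A]$ for the expectation of $f$ times the indicator of $A$. In Section~\ref{sec:complexity}, all constants in $O(\cdot)$ are absolute.

\section{Complexity of Equilibrium Computation}\label{sec:complexity}

We start with existence and membership in PPAD.

\begin{theorem}\label{thm:member}
Every Bayesian APS game has an $\eps$-NE for every $\eps>0$. Computing one is in PPAD when $\lceil1/\eps\rceil$ is given in unary.
\end{theorem}

\begin{proof}
Restrict the multipliers to multiples of $1/K$, where $K=\lceil2m/\eps\rceil$. Rounding a multiplier up to this grid loses no item and costs at most $m/K$. Hence an $(\eps/2)$-NE of the restricted game is an $\eps$-NE of the original one.

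View the restricted game as a finite game with one player for each type of each bidder. It has an equilibrium by Nash's theorem. The probability of winning a given item with a given bid is a product over the opponents, so expected utilities can be evaluated in polynomial time. Nash's map is therefore polynomial-time computable, and its Lipschitz constant is polynomial. Finding an approximate fixed point of such a map is in PPAD, and approximate fixed points of Nash's map are approximate equilibria~\cite[Section~2]{EY10}.
\end{proof}

Our main theorem is the matching lower bound.

\begin{theorem}\label{thm:hard}
For every constant $\delta\in(0,1)$, computing an $m^{1-\delta}$-NE of an APS game with two bidders and $m$ items is PPAD-hard.
\end{theorem}

\begin{corollary}\label{cor:complete}
For every constant $\delta\in(0,1)$, computing an $m^{1-\delta}$-NE of an APS game is PPAD-complete, already with two bidders.
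\end{corollary}

The reduction has three steps. Section~\ref{sec:menu} proves hardness when we may prescribe a finite menu of efforts for each bidder, with arbitrary bonuses. Sections~\ref{sec:base} and~\ref{sec:sim} show that a contest can simulate any such game. Section~\ref{sec:auction} turns the contest into an APS game.

\subsection{Hardness with menus}\label{sec:menu}

\begin{definition}[Menu game]
A \emph{menu game} consists of finite action sets $X,Y\subset[1,2]$, a finitely supported market $\nu$ on $[1/2,2]$, and bonuses $c:X\to\mathbb Q$ and $d:Y\to\mathbb Q$. All data are rational. The payoffs are
\[
\Pi_1(x,y)=F_\nu(y/x)+c(x),\qquad \Pi_2(x,y)=G_\nu(y/x)+d(y).
\]
For $\gamma\in(0,1]$, the game is \emph{$\gamma$-regular} if $F_\nu,G_\nu,|c|,|d|\le1$, distinct actions of a bidder differ by at least $\gamma$, and every quotient $y/x$ is at distance at least $\gamma$ from $\supp\nu$.
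\end{definition}

An instance of \textsc{Pure-Circuit} has nodes $1,\dots,N$ and a set of gates, each on three distinct nodes. Every node is an output of exactly one gate. The task is to give the nodes values in $\{0,1,\bot\}$ that satisfy all gates:
\begin{itemize}
\item[-] A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if some input is $1$.
\item[-] A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}
This problem is PPAD-complete~\cite{DFHM24}.

\begin{lemma}[Menus]\label{lem:menu}
Given a \textsc{Pure-Circuit} instance, one can construct in polynomial time a $\gamma$-regular menu game with $1/\gamma=\mathrm{poly}(N)$, such that every $\gamma$-WSNE yields a solution in polynomial time.
\end{lemma}

Each bidder gets a block of two actions for every node. One heavy item makes her use all blocks almost equally. For each pair of blocks, two light items make the choices within these blocks interact. A single item always affects both bidders. Two items with slightly different ratios can be weighted so that the interaction cancels for bidder 1 and survives for bidder 2, which gives a one-way wire.

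\begin{proof}
Let $K=10(N+1)^2$ and $g=1+1/K$. For $i,k\in[N]$ and $a,b\in\{0,1\}$, the actions are
\[
x_{i,a}=g^{4(N+2)i+2a},\qquad y_{k,b}=g^{4(N+1)(k+1)+2b}.
\]
Then $y_{k,b}/x_{i,a}=g^{D_{ik}+2(b-a)}$, where $D_{ik}=4\big((N+1)(k-i+1)-i\big)$. The numbers $D_{ik}$ are distinct nonzero multiples of $4$, and $D_{ik}>0$ exactly when $k\ge i$. All exponents that we use have absolute value at most $K/2$, so the corresponding powers of $g$ lie in $[1/2,2]$.

\emph{Items.} The heavy item has ratio $1$ and a weight $W$ fixed below. For each pair $(i,k)$ there are two light items, with ratios $\theta^\pm_{ik}=g^{D_{ik}\pm1}$ and weights
\[
(w^-_{ik},w^+_{ik})=
\begin{cases}
\big(\frac{g^2}{g^2-1},\frac1{g^2-1}\big)&\text{if $i$ is an input of the gate that outputs $k$},\\
(1/20,\,0)&\text{if $i=k$ is the output of a NOR gate},\\
(0,\,1/20)&\text{if $i=k$ is an output of a PURIFY gate},\\
(0,0)&\text{otherwise}.
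\end{cases}
\]
Put $A_{ik}=\theta^+_{ik}w^+_{ik}-\theta^-_{ik}w^-_{ik}$ and $B_{ik}=w^-_{ik}-w^+_{ik}$. In the first case, $A_{ik}=0$ and $B_{ik}=1$. On the diagonal, $|B_{ii}|=1/20$, while $A_{ii}\le-1/40$ for NOR outputs and $A_{ii}\ge1/40$ for PURIFY outputs.

\emph{Bonuses.} Let $h_k=1/2$ for the output of a NOR gate, and let $h_k$ be $1/4$ and $3/4$ for the two outputs of a PURIFY gate. Set
\[
c(x_{i,a})=-\frac{W(i-1)}N-\frac aN\Big(\sum_k\theta^-_{ik}w^-_{ik}+\frac{A_{ii}}2\Big),\qquad
d(y_{k,b})=-\frac{Wk}N-\frac bN\Big(\sum_iw^+_{ik}+h_k\Big).
\]
Let $S=K+\lceil2\sum_{i,k}(w^-_{ik}+w^+_{ik})\rceil$ and $W=10^4N^2S^2$. Both are polynomial in $N$. Distinct powers of $g$ in $[1/2,2]$ differ by at least $1/(2K)$. Dividing all weights and bonuses by $2W$ therefore gives a $\gamma$-regular game with $\gamma=1/(2000NW)$. It remains to analyze a $\frac1{1000N}$-WSNE of the game before this division.

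\emph{The blocks are used almost equally.} Let $p_i$ and $q_k$ be the probabilities that bidder 1 uses block $i$ and bidder 2 uses block $k$. Bidder 1 wins the heavy item exactly when $i>k$. So the actions in these blocks have payoffs within $2S$ of $WE_i$ and $WE'_k$ respectively, where
\[
E_i=\sum_{k<i}(q_k-1/N),\qquad E'_k=\sum_{i\le k}(p_i-1/N).
\]
With indices modulo $N$, we have $E_i-E_{i-1}=q_{i-1}-1/N$ and $E'_k-E'_{k-1}=p_k-1/N$. Let $r=5S/W<1/N$. Comparing a block that is used with the preceding block gives
\[
p_i>0\ \Rightarrow\ q_{i-1}\ge1/N-r>0,\qquad q_k>0\ \Rightarrow\ p_k\ge1/N-r>0 .
\]
Going around the cycle, all block probabilities are at least $1/N-r$. Hence $\sum_i|p_i-1/N|$ and $\sum_k|q_k-1/N|$ are at most $2Nr=1/(1000NS)$.

\emph{The choices within the blocks.} Let $z_i$ be the probability of $a=1$ given block $i$, and $z'_k$ that of $b=1$ given block $k$. When blocks $i$ and $k$ meet, the bits affect only the two items of the pair $(i,k)$. Bidder 2 wins the lower one if and only if $b\ge a$, and the upper one if and only if $b>a$. Raising $a$ from $0$ to $1$ thus wins bidder 1 an extra value of $\theta^-_{ik}w^-_{ik}+bA_{ik}$. Raising $b$ wins bidder 2 an extra $w^+_{ik}+aB_{ik}$. Both amounts lie in $[0,S]$. Including bonuses, the expected gains from raising the bit are
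\[
\frac{A_{ii}}N\Big(z'_i-\frac12\Big)\quad\text{for bidder 1},\qquad
\frac1N\big(\Sigma_k-h_k+B_{kk}z_k\big)\quad\text{for bidder 2},
\]
each up to an error of $1/(1000N)$. Here $\Sigma_k$ is the sum of $z_i$ over the inputs $i$ of the gate that outputs $k$.

The well-supported condition now gives $z'_k=1$ if $\Sigma_k\ge h_k+1/4$, and $z'_k=0$ if $\Sigma_k\le h_k-1/4$. Whenever $z'_k\in\{0,1\}$, it also gives $z_k=1-z'_k$ for a NOR output and $z_k=z'_k$ for a PURIFY output.

Give node $i$ the value $z_i$ if $z_i\in\{0,1\}$, and $\bot$ otherwise. A NOR gate is satisfied, since its output is $1$ if $\Sigma_k=0$ and is $0$ if $\Sigma_k\ge1$. Consider a PURIFY gate with input $i$. Its first output is $0$ if $z_i=0$ and is $1$ if $z_i\ge1/2$. Its second output is $0$ if $z_i\le1/2$ and is $1$ if $z_i=1$. So this gate is satisfied too.
\end{proof}

\subsection{The base contest}\label{sec:base}

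The \emph{base contest} is $\mathcal C(\mu)$ for the Lebesgue measure $\mu$ on $(0,3]$. If bidders 1 and 2 play $P$ and $Q$, the payoffs of the efforts $s$ and $t$ in this contest are
\begin{equation}\label{eq:base}
\psi(s)=\tfrac12\,\E_{t\sim Q}\big(9-(t/s)^2\big)_+-3s,\qquad
\varphi(t)=\E_{s\sim P}\min(t/s,3)-t/2 .
\end{equation}
It has equilibria in which bidder 1 mixes equally between $0$ and $1$. Bidder 2 is then indifferent on all of $[0,3]$, and her effort has second moment $3$. We show that every approximate equilibrium has this shape. Write $\tmin$ and $\tmax$ for the extreme points of $\supp Q$, and let $M=\E_Q[t^2]$.

\begin{lemma}[Rigidity]\label{lem:base}
Let $(P,Q)$ be a $\zeta$-WSNE of the base contest, where $\zeta>0$ is below a suitable absolute constant. Then $\supp P$ can be partitioned into \emph{high} and \emph{low} efforts so that:
\begin{enumerate}
\item[(a)] every high effort is $1+O(\zeta^{1/4})$, and their total probability is $p=1/2+O(\zeta^{1/4})$;
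\item[(b)] every low effort has $3s\le\tmax$, and $\E[s;\mathrm{low}]=O(\zeta^{1/2})$;
\item[(c)] $M=3+O(\zeta^{1/2})$ and $1.7\le\tmax\le7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\sqrt\zeta$ and $\psi^*=\sup\psi$. Zero effort has nonnegative payoff for both bidders. Hence $\psi^*\ge0$, every $s\in\supp P$ is at most $1.6$, and $\tmax\le7$.

\emph{Bidder 1 earns almost nothing.} Let $\ell(s)=(3-\tmin/s)_+$. Since $\frac12(9-\rho^2)_+\le3(3-\rho)_+$, every $s\in\supp P$ satisfies
\begin{equation}\label{eq:loss}
\psi^*-\zeta\le\psi(s)\le3\ell(s)-3s .
\end{equation}
Let $A=\{s:3s\le\tmin+h\}$. If bidder 2 moves from $\tmin$ to $\tmin+h$, she wins an extra $\ell(s)$ against $s\in A$ and an extra $h/s$ against $s\notin A$. Therefore
\begin{equation}\label{eq:raise}
\E[\ell(s);A]+h\,\E[1/s;A^c]\le h/2+h^2 .
\end{equation}
In particular $\E[1/s;A^c]\le1/2+h$. As $s\le1.6$, this gives $P(A)\ge1/10$. Substituting \eqref{eq:loss} into \eqref{eq:raise} now yields
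\begin{equation}\label{eq:small}
\psi^*=O(h),\qquad\E[s;A]=O(h).
\end{equation}

\emph{The high efforts.} Dropping the positive part in \eqref{eq:base} shows that, for $s>0$,
\[
\psi(s)\ge\psi_0(s):=\frac92-\frac M{2s^2}-3s=\frac{3-M-3(s-1)^2(2s+1)}{2s^2}.
\]
Taking $s=1$ gives $M\ge3-O(h)$, and so $\tmax\ge1.7$. Call $s\in\supp P$ high if $3s>\tmax-h$, and low otherwise. Moving from $\tmax$ to $\tmax-h$ saves bidder 2 a cost of $h/2$. It loses at most $h/s$ against a high effort and nothing against a low one. Hence
\begin{equation}\label{eq:lower}
\E[1/s;\mathrm{high}]\ge1/2-h ,
\end{equation}
and high efforts exist. A high effort has $s\ge1/2$ and $\tmax/s\le3+2h$, so $-\zeta\le\psi(s)\le\psi_0(s)+O(h)$. That is,
\[
3(s-1)^2(2s+1)+(M-3)\le O(h).
\]
Together with $M\ge3-O(h)$, this proves (c) and shows that $s=1+O(\sqrt h)$.

\emph{The probabilities.} Since $\tmin\le\sqrt M<1.8$, all high efforts lie in $A^c$. By \eqref{eq:raise} and \eqref{eq:lower}, we get $\E[1/s;\mathrm{high}]=1/2+O(h)$, which completes (a). We also get $\E[1/s;A^c\cap\mathrm{low}]\le2h$. Since $s\le1.6^2/s$, this and \eqref{eq:small} give (b).
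\end{proof}

\subsection{Simulating menus with two bidders}\label{sec:sim}

\begin{lemma}[Simulation]\label{lem:sim}
There is an absolute constant $C$ with the following property. Given a $\gamma$-regular menu game, let $\tau=1/\lceil C/\gamma\rceil$. In time polynomial in the size of the game and in $1/\gamma$, one can construct a market $\mu$ with rational data such that:
\begin{enumerate}
\item[(i)] $F_\mu,G_\mu\le5$, and $\mu$ consists of a piecewise constant density on $(0,3]$ that is at most $2$, together with finitely many atoms of ratio at most $2\tau^{-20}$;
\item[(ii)] every $\tau^{41}$-WSNE of $\mathcal C(\mu)$ yields a $\gamma$-WSNE of the menu game in polynomial time.
\end{enumerate}
\end{lemma}

We first explain the construction. In the base contest, bidder 2 is indifferent over an interval and the high effort of bidder 1 is rigid. Tiny changes to the density can thus attract bidder 2 to any points we like. We choose a shrunken copy of her menu, and one point $T$ slightly above $\sqrt3$. Her second moment must be $3$, so she plays $T$ most of the time and the menu with a small, known probability. Against the known effort $T$, suitable items give bidder 1 a staircase of rewards, and this confines her low efforts to a shrunken copy of her own menu. Finally we add the items of the menu game, with weights too small to disturb either confinement.

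\begin{proof}
We take $C$ large enough that $\tau$ and $\tau/\gamma$ are below the finitely many absolute constants required in the proof. Set
\[
\kappa=\tau^4,\qquad\omega=\tau^{20}.
\]
Let $T$ be the smallest positive multiple of $\tau^3$ for which $\eta:=1-3/T^2$ is at least $\tau^2$. Then $\tau^2\le\eta\le2\tau^2$ and $1.73<T<1.74$.

Let $Z=\{T\}\cup\{\tau y:y\in Y\}$. For $z\in Z$, the \emph{well} at $z$ is the interval $J_z=[(1-3\kappa)z,(1+3\kappa)z]$. By regularity, the wells are disjoint. We call $J_T=[T^-,T^+]$ the \emph{top well}. The others are the \emph{menu wells}, and they lie in $[\tau/2,3\tau]$. Let $b_z(\rho)$ equal $1$ for $|\rho-z|\le\kappa z$, equal $0$ for $|\rho-z|\ge2\kappa z$, and be linear in between. Put $b=\sum_zb_z$, so that $0\le b\le1$.

The market $\mu$ has three parts.
\begin{itemize}
\item[-] The \emph{background} is the measure $\mu_0$ on $(0,3]$ with
\[
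G_{\mu_0}(\rho)=\min(\rho,3)+\Delta(\rho),\qquad \Delta=\omega b+\omega^2\sum_{y\in Y}d(y)\,b_{\tau y}.
\]
Its density $1+\Delta'=1+O(\tau^{15})$ lies in $(0,2]$. Integration by parts gives
\[
F_{\mu_0}(\rho)=\tfrac12(9-\rho^2)_+-\rho\Delta(\rho)-\int_\rho^\infty\Delta=\tfrac12(9-\rho^2)_++O(\omega).
\]
\item[-] The \emph{staircase items}. Write $X=\{x_1<\dots<x_k\}$, and let
\[
R_0=0,\qquad R_i=\frac{\omega\,\big(1+3x_i+\tau\eta\,c(x_i)\big)}{1-\eta}\quad(1\le i\le k).
\]
This sequence is increasing by regularity. Item $i$ has ratio $T/(\omega x_i)$ and is worth $R_i-R_{i-1}$ to bidder 1. Together these items are worth $O(\omega)$ to bidder 1 and $O(\omega^2)$ to bidder 2.
\item[-] The \emph{menu items}. Each atom of $\nu$, with ratio $\theta$ and weight $w$, gives an item with ratio $\tau\theta/\omega$ and weight $\omega^2w$. At efforts $s=\omega x$ and $t=\tau y$, these items contribute $\omega\tau F_\nu(y/x)$ to bidder 1 and $\omega^2G_\nu(y/x)$ to bidder 2.
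\end{itemize}
Property (i) is immediate. For (ii), let $(P,Q)$ be a $\tau^{41}$-WSNE of $\mathcal C(\mu)$, and note that $\tau^{41}=\tau\omega^2$. All payoffs are within $O(\omega)$ of those of the base contest. So Lemma~\ref{lem:base} applies with $\zeta=O(\omega)$, and gives
\begin{equation}\label{eq:coarse}
s=1+O(\tau^5)\text{ for high }s,\qquad p=\tfrac12+O(\tau^5),\qquad\E[s;\mathrm{low}]=O(\tau^{10}),\qquad M=3+O(\tau^{10}).
\end{equation}
Consequently, for every high $s$ and every $z\in Z$,
\begin{equation}\label{eq:bump}
b_z(z/s)=1,\qquad\text{and}\qquad b_z(t/s)=0\ \text{ for }t\notin J_z .
\end{equation}
Let $\lambda=\E[1/s;\mathrm{high}]-1/2$, and let $q$ be the probability that $Q$ gives to the menu wells.

\begin{claim}\label{cl:wells}
Every low effort is at most $\tau/6$, and every $t\in\supp Q$ lies in a well. Moreover, $\lambda=O(\omega^2)$ and $q=\eta+O(\tau^4)$.
\end{claim}

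\begin{proof}
With $\varphi$ as in \eqref{eq:base} and $\beta(t)=\E_P\,b(t/s)$, we have
\[
U_2(P,t)=\varphi(t)+\omega\beta(t)+O(\omega^2).
\]
For $t\ge\tau/2$, a low effort contributes to $\beta(t)$ only if $s\ge\tau/4$, because $b$ vanishes beyond $2$. By Markov's inequality, such low efforts have probability $O(\tau^9)$. For $t<\tau/2$, high efforts do not contribute. Using \eqref{eq:bump}, we obtain three facts: $\beta(T)\ge p$; $\beta(t)\le p+O(\tau^5)$ for all $t$; and $\beta(t)=O(\tau^9)$ if $t\ge\tau/2$ lies in no well.

\emph{Nothing is played above the top well.} We have $(T^-)^2\ge3+3\tau^2-O(\tau^4)>M$, so $\tmin<T^-$. Suppose that $\tmax>T^+$. Comparing $\tmax$ with $T$ gives $\varphi(\tmax)-\varphi(T)\ge\omega/3$. The function $\varphi$ is concave on $[0,\infty)$ and $\tmax-T\le6$, so
\[
\varphi(T)-\varphi(\tmin)\ge(T-\tmin)\,\omega/18 .
\]
If $\tmin\le1$, moving from $\tmin$ to $T$ gains at least $\omega/30-O(\omega\tau^5)$. If $\tmin>1$, then $\tmin$ lies in no well, and the move gains at least $\omega/3$. Both contradict the equilibrium condition. Hence $\tmax\le T^+$.

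\emph{Low efforts are small.} A low effort has $3s\le T^+$ by Lemma~\ref{lem:base}(b). Every $t\in\supp Q$ therefore has $t/s\ge3t/T^+$, and also $3t/T^+\le3$. It follows that
\[
-O(\omega)\le\psi(s)\le\tfrac92\big(1-M/(T^+)^2\big)-3s=O(\tau^2)-3s .
\]
So $s=O(\tau^2)$, and in particular $s\le\tau/6$.

\emph{Only the wells are played.} Against a low effort, the background gives bidder 2 at most $3$, with equality if $t\ge\tau/2$. Against a high effort it gives $t/s+\Delta(t/s)$ for every $t\le T^+$. Thus
\[
U_2(P,t)\le3(1-p)+\lambda t+\omega p\cdot\mathbf 1\{t\text{ lies in a well}\}+O(\omega^2)\qquad(t\le T^+),
\]
and $U_2(P,z)=3(1-p)+\lambda z+\omega p+O(\omega^2)$ for $z\in Z$. For all $t\in\supp Q$ and $z\in Z$ we conclude that
\begin{equation}\label{eq:tilt}
\lambda(z-t)+\omega p\cdot\mathbf 1\{t\text{ lies in no well}\}\le O(\omega^2).
\end{equation}
Taking $t=\tmax\ge1.7$ and $z\ne T$ gives $\lambda\ge-O(\omega^2)$. Now take $t=\tmin<T^-$ and $z=T$. The first term of \eqref{eq:tilt} is at least $-O(\omega^2)$, so $\tmin$ lies in a well. This must be a menu well, and then \eqref{eq:tilt} gives $\lambda\le O(\omega^2)$. With $|\lambda|=O(\omega^2)$, inequality \eqref{eq:tilt} puts all of $\supp Q$ in the wells.

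Finally, $M=(1-q)T^2+O(\kappa+q\tau^2)$ and $T^2=3/(1-\eta)$. By \eqref{eq:coarse}, $q=\eta+O(\tau^4+q\tau^2)$. This implies first that $q=O(\tau^2)$, and then that $q=\eta+O(\tau^4)$.
\end{proof}

In particular $q>0$. Let $\widehat Q$ be the distribution on $Y$ given by $\widehat Q(y)=Q(J_{\tau y})/q$.

\begin{claim}\label{cl:one}
Every low effort has the form $\omega x$ with $x=x_i+O(\tau)$ for some $i$. This $i$ satisfies $\Pi_1(x_i,\widehat Q)\ge\Pi_1(x_j,\widehat Q)-O(\tau)$ for all $j$.
\end{claim}

\begin{proof}
Consider any effort $\omega x\le\tau/6$. By Claim~\ref{cl:wells}, it wins no background value. It wins staircase item $i$ against $t$ exactly when $x\ge x_it/T$. Let $i(x)$ be the largest $i$ with $x\ge(1-3\kappa)x_i$, or $0$ if there is none. Against the top well, no staircase item beyond $i(x)$ is won. Writing $f(x)=\E_QF_\nu(t/(\tau x))\in[0,1]$, we get
\begin{equation}\label{eq:u1}
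U_1(\omega x,Q)\le qR_k+(1-q)R_{i(x)}+\omega\tau f(x)-3\omega x .
\end{equation}
Equality holds at $x_j^+=(1+3\kappa)x_j$. Indeed, $i(x_j^+)=j$, and this effort wins items $1,\dots,j$ against the top well and all $k$ items against the menu wells.

We have $(1-q)/(1-\eta)=1+O(\tau^4)$. So if $i=i(x)\ge1$, the right-hand side of \eqref{eq:u1} equals
\begin{equation}\label{eq:u1b}
qR_k+\omega\Big[1+3(x_i-x)+\tau\big(\eta\,c(x_i)+f(x)\big)+O(\tau^4)\Big].
\end{equation}
Each effort $\omega x_j^+$ therefore earns at least $qR_k+\omega(1-O(\tau))$.

Now let $\omega x$ be a low effort. If $i(x)=0$, it earns at most $qR_k+\omega\tau$, which is impossible in equilibrium. So $i=i(x)\ge1$, and \eqref{eq:u1b} forces $x\le x_i+O(\tau)$. By definition, also $x\ge x_i-6\kappa$. This proves the first assertion.

For any $x=x_i+O(\tau)$ and $t\in J_{\tau y}$, we have $t/(\tau x)=y/x_i+O(\tau)$. By regularity, no atom of $\nu$ lies between these two numbers. For $t$ in the top well, $t/(\tau x)>2$ and $F_\nu$ vanishes. Hence $f(x)=q\,\E_{\widehat Q}F_\nu(y/x_i)$, and \eqref{eq:u1b} becomes
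\[
qR_k+\omega\Big[1+3(x_i-x)+\tau\eta\,\Pi_1(x_i,\widehat Q)+O(\tau^4)\Big].
\]
Compare the low effort, for which $x_i-x\le6\kappa$, with the deviation $\omega x_j^+$, for which $x_j-x_j^+\ge-6\kappa$. This gives
\[
\omega\tau\eta\,\big(\Pi_1(x_j,\widehat Q)-\Pi_1(x_i,\widehat Q)\big)\le\tau\omega^2+O(\omega\tau^4).
\]
Since $\eta\ge\tau^2$, the claim follows.
\end{proof}

Let $\widehat P$ be the distribution of the point of $X$ nearest to $s/\omega$, conditioned on $s$ being low.

\begin{claim}\label{cl:two}
Every $y\in\supp\widehat Q$ satisfies $\Pi_2(\widehat P,y)\ge\Pi_2(\widehat P,y')-O(\tau)$ for all $y'\in Y$.
\end{claim}

\begin{proof}
Let $y\in Y$ and $t\in J_{\tau y}$. Against a high effort $s$, bidder 2 wins no staircase or menu item. The background gives her
\[
t/s+\big(\omega+\omega^2d(y)\big)\,b_{\tau y}(t/s)\le t/s+\omega+\omega^2d(y),
\]
with equality at $t=\tau y$ by \eqref{eq:bump}. Against a low effort $\omega x$ with $x=x_i+O(\tau)$, she wins the whole background and no staircase item. By regularity, the menu items give her exactly $\omega^2G_\nu(y/x_i)$. Therefore
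\begin{align*}
U_2(P,t)&\le3(1-p)+p\omega+\lambda t+\omega^2\big(p\,d(y)+(1-p)\,\E_{\widehat P}G_\nu(y/x)\big)\\
&=3(1-p)+p\omega+\tfrac12\omega^2\,\Pi_2(\widehat P,y)+O(\tau\omega^2),
\end{align*}
with equality at $t=\tau y$. The second line uses $\lambda=O(\omega^2)$, $t\le3\tau$ and \eqref{eq:coarse}. Comparing a point of $\supp Q\cap J_{\tau y}$ with the deviation $\tau y'$ proves the claim.
\end{proof}

By Claims~\ref{cl:one} and~\ref{cl:two}, $(\widehat P,\widehat Q)$ is an $O(\tau)$-WSNE of the menu game, and hence a $\gamma$-WSNE. It is computable in polynomial time, since the low efforts are exactly those below $1/2$.
\end{proof}

\subsection{From contests to auctions}\label{sec:auction}

It remains to produce the linear costs of the contest. They will be the payments on two large uncontested items.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemmas~\ref{lem:menu} and~\ref{lem:sim} to a \textsc{Pure-Circuit} instance, obtaining $\mu$ and $\tau$. Let $L=\tau^{-42}$, an integer that is polynomial in $N$. We first allow values larger than $1$.

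\emph{The instance.} Every atom of $\mu$ becomes an item. For $j=1,\dots,3L$, replace the continuous part of $\mu$ on $((j-1)/L,j/L]$ by one item of the same weight and of ratio $j/L$. Call the resulting finite market $\mu'$. By Lemma~\ref{lem:sim}(i), $F_{\mu'}$ and $G_{\mu'}$ are within $O(1/L)$ of $F_\mu$ and $G_\mu$ everywhere on $[0,\infty]$. Also $F_{\mu'}\le6$ and $G_{\mu'}\le5$. Add one item worth $3L$ to bidder 1 only, and one worth $L/2$ to bidder 2 only. This is the instance $\mathcal I$, and its number $m_0$ of items is polynomial in $N$.

Write the multipliers as $s/L$ and $t/L$. The utilities in $\mathcal I$ are
\begin{equation}\label{eq:aps}
u_1=3L-3s+(1-s/L)F_{\mu'}(t/s),\qquad u_2=L/2-t/2+(1-t/L)G_{\mu'}(t/s).
\end{equation}
In both $\mathcal I$ and $\mathcal C(\mu)$, an effort above $12$ is worse than effort $0$ by at least $1$. On $[0,12]^2$, the functions $u_1-3L$ and $u_2-L/2$ are within $O(1/L)$ of $U_1$ and $U_2$. So an $O(1/L)$-WSNE of $\mathcal I$ is an $O(1/L)$-WSNE of $\mathcal C(\mu)$. For $C$ large enough it is a $\tau^{41}$-WSNE, and it yields a solution of the circuit.

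\emph{Well-supportedness.} Take an $L^{-3}$-NE of $\mathcal I$. For each bidder, delete the actions that earn more than $1/L$ less than the best action in her support, and renormalize. The deleted actions have probability at most $L^{-2}$. Utilities are $O(L)$, so the expected payoff of every action changes by $O(1/L)$. The result is an $O(1/L)$-WSNE.

\emph{Scaling and replication.} Dividing all values by $3L$ puts them in $[0,1]$, and the required accuracy becomes $1/(3L^4)$. As in~\cite{FKL26}, take $r$ copies of every item. This leaves the actions unchanged and multiplies all utilities by $r$. With $r=(3L^4m_0)^{\lceil1/\delta\rceil}$ and $m=rm_0$, we have
\[
m^{1-\delta}/r\le m_0r^{-\delta}\le1/(3L^4).
\]
Thus every $m^{1-\delta}$-NE of the replicated instance yields a solution of the circuit. For constant $\delta$, the reduction runs in polynomial time.
\end{proof}

\subsection{Polynomial-time approximation scheme}

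We now show that the error in Theorem~\ref{thm:hard} cannot be raised to a constant fraction of $m$, however many bidders there are. The key observation is that all but $1/\eps$ of the bidders can be made to bid their values, because competition among them leaves each with little to gain.

\begin{theorem}\label{thm:ptas}
Let $\eps\in(0,1/2]$ be rational. In a Bayesian APS game with at most $D$ types per bidder, an $(\eps\cdot\opt)$-NE can be computed in time $(D/\eps)^{O(1/\eps^5)}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
\emph{Reducing the number of bidders.} For a set $R$ of bidders, let $\Phi(R)=\sum_j\E\max_{i\in R}v_{i,j}$, where the maximum of the empty set is $0$. By independence, $\Phi$ is computable in polynomial time. Start with $R=[n]$ and $S=\varnothing$. While some $i\in R$ has $\Phi(R)-\Phi(R\setminus\{i\})>\eps\opt$, move her to $S$. Since $\Phi([n])=\opt$, the process ends with $|S|\le1/\eps$.

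Every bidder in $R$ plays the multiplier $1$ and has utility $0$. If $i\in R$ deviates, she still has to match the values of the other members of $R$ on every item she wins. Whatever the bidders in $S$ do, she earns at most
\[
\sum_j\E\Big(v_{i,j}-\max_{k\in R\setminus\{i\}}v_{k,j}\Big)_+=\Phi(R)-\Phi(R\setminus\{i\})\le\eps\opt .
\]
Restrict the bidders in $S$ to multiples of $1/K$, where $K=\lceil2/\eps\rceil$. Rounding a deviation up costs at most $\opt/K$ in expectation. It suffices to find an $(\eps\opt/2)$-NE of the resulting finite game among $S$.

\emph{Short summaries of strategies.} Identify a strategy with the joint distribution $\pi$ of type and multiplier that it induces. For any distribution $\pi$ on such pairs, let $H_{\pi,j}$ be the distribution function of the bid on item $j$. Record the bid as $-1$ when the value is $0$, to reflect the tie-breaking rule. Define
\[
\mathrm{dist}(\pi,\pi')=\sum_j\E\big[\max_iv_{i,j}\big]\cdot\|H_{\pi,j}-H_{\pi',j}\|_\infty .
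\]
If one bidder changes from $\pi$ to $\pi'$, the probability that any given bid of another bidder wins item $j$ changes by at most $\|H_{\pi,j}-H_{\pi',j}\|_\infty$. So the expected utility of every strategy of that other bidder changes by at most $\mathrm{dist}(\pi,\pi')$.

The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90} states that the empirical distribution function of $r$ samples has uniform error above $x$ with probability at most $2e^{-2rx^2}$. Its expected error is therefore at most $2/\sqrt r$. Let $r=\lceil256/\eps^4\rceil$ and $\xi=\eps^2\opt/8$. Then every $\pi$ is within distance $\xi$ of the uniform distribution on some list of $r$ pairs.

\emph{The linear programs.} Enumerate all profiles $(\widehat\pi_i)_{i\in S}$ of such uniform distributions. There are at most $(D(K+1))^{r|S|}$ of them. For each profile and each $i\in S$, look for a distribution $\pi_i$ such that:
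\begin{itemize}
\item[-] its marginal on types is the prior of bidder $i$;
\item[-] $\mathrm{dist}(\pi_i,\widehat\pi_i)\le\xi$;
\item[-] against $\widehat\pi_{-i}$, it earns within $\eps\opt/4$ of the best strategy on the grid.
\end{itemize}
With one auxiliary variable per item, this is a linear program of polynomial size.

Replacing all opponents in $S$ by distributions within distance $\xi$ changes a deviation gain by at most $2|S|\xi\le\eps\opt/4$. Hence all the programs are feasible for a profile $\widehat\pi$ that approximates an exact equilibrium of the finite game. By the same bound, whenever they are all feasible, their solutions form an $(\eps\opt/2)$-NE of that game.
\end{proof}

Since $\opt\le m$, a running time polynomial in $1/\eps$ would solve the problem of Theorem~\ref{thm:hard} in polynomial time.

\section{Robustness of the Hardness Result}\label{sec:ext}

Theorem~\ref{thm:hard} extends at once to bidders with budgets, since a budget of $m$ never binds. We give three further extensions.

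\paragraph{Independent values.}
Suppose that a single item is sold by a first-price auction to two bidders whose values $V_1,V_2\in[0,1]$ are drawn from explicitly given finite distributions. In the \emph{linear bidding game}, each bidder chooses her multiplier before she sees her value. This also models pacing over a stream of identically distributed impressions.

\begin{theorem}\label{thm:indep}
Computing an $\eps$-NE of the linear bidding game with two bidders and independent values is PPAD-complete, when $\lceil1/\eps\rceil$ is given in unary. This holds even if $V_2$ takes only two values.
\end{theorem}

\begin{proof}
The game is an APS game with one item for each pair of values, scaled by its probability. So Theorem~\ref{thm:member} gives membership.

For hardness, take the instance $\mathcal I$ of Section~\ref{sec:auction}. Let $\theta_j$ and $w_j$ be the ratios and weights in $\mu'$, and put $w=\sum_jw_j$ and $f=\sum_j\theta_jw_j$. Both lie in $[3,6]$. Define independent values by
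\[
V_1=\theta_j\ \text{ with probability }\frac{w_j}{w+L/2},\qquad V_2=1\ \text{ with probability }\frac f{f+3L},
\]
and let each be $0$ otherwise. Multiply all joint probabilities by $\Lambda=(w+L/2)(f+3L)/f=O(L^2)$. The outcome $(\theta_j,1)$ gets weight $w_j$. The outcomes $(\theta_j,0)$ are together worth $3L$ to bidder 1, and the outcome $(0,1)$ is worth $L/2$ to bidder 2. Hence the expected utilities are exactly those in \eqref{eq:aps} divided by $\Lambda$. Dividing both values by $L$ puts them in $[0,1]$. An equilibrium with error $1/(\Lambda L^4)$ is then an $L^{-3}$-NE of $\mathcal I$.
\end{proof}

\paragraph{Other payment rules.}
Keep the allocation rule, and let every item be sold under the same payment rule.

\begin{theorem}\label{thm:rules}
Fix a rational $\chi\in(0,1]$. Suppose that on each item every bidder pays between $0$ and her own bid, and that she pays $\chi$ times her bid if nobody else values the item. Then Theorem~\ref{thm:hard} holds under this payment rule.
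\end{theorem}

\begin{proof}
In $\mathcal I$, give the uncontested items the values $3L/\chi$ and $L/(2\chi)$. The payments for them are again $3s$ and $t/2$. All other payments total at most $6s/L$ for bidder 1 and $5t/L$ for bidder 2. The comparison with $\mathcal C(\mu)$ in Section~\ref{sec:auction} uses only these bounds. The rest of the proof is unchanged, except that we divide the values by $3L/\chi$ and take $r=\lceil3L^4m_0/\chi\rceil^{\lceil1/\delta\rceil}$.
\end{proof}

This covers all-pay auctions. It also covers the auctions in which the winner pays $\chi$ times the highest bid plus $1-\chi$ times the second highest. For $\chi=0$ the multiplier $1$ is a dominant strategy. Unless $\mathrm{PPAD}\subseteq\mathrm{FP}$, the second-price auction is thus the only tractable member of this family.

\paragraph{Pure equilibria with private values.}
Give each bidder of a two-bidder APS game one additional uncontested item. Let its value be private and uniform on $[0,1]$, independently for the two bidders. A pure strategy maps this value to a multiplier, and algorithms output step functions.

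\begin{corollary}
Fix $\delta\in(0,1)$. These games always have a pure $m^{1-\delta}$-NE, and finding one is PPAD-hard.
\end{corollary}

\begin{proof}
Each profile of step functions induces a mixed profile of the original game, and every mixed profile arises in this way. The additional item contributes between $0$ and $1$ to the utility of any strategy. So an $\eps$-equilibrium of either game gives an $(\eps+1)$-equilibrium of the other. Existence follows from Theorem~\ref{thm:member}, since $m^{1-\delta}>1$. Hardness follows from Theorem~\ref{thm:hard} applied with $\delta/2$.
\end{proof}

\section{Future directions}

We have shown that approximate equilibria of APS games admit a PTAS, and that inverse-polynomial accuracy is PPAD-complete with two bidders. In our hard instances most of the value lies in uncontested items, and the reduction has a large polynomial blow-up. It would be interesting to know whether two bidders remain hard when their values for every item are within a constant factor of each other.

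A second question is whether the PTAS survives binding budgets, under which most bidders can no longer be asked to bid their values. Finally, Theorem~\ref{thm:indep} concerns linear bidding. It does not determine the complexity of the first-price auction with independent private values and unrestricted bidding functions.

\paragraph{Use of AI tools.}
This paper, including its proofs, was produced by the language model Claude.

\begin{thebibliography}{99}\small
\bibitem{AKK99} S.~Arora, D.~Karger and M.~Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. Syst. Sci.}, 1999.
\bibitem{CCCPS26} M.~Chen, X.~Chen, H.~Cui, W.~Pires and J.~Stockwell. On the complexity of mixed equilibria in first-price auctions with correlated priors. arXiv:2610.07858, 2026.
\bibitem{CDT09} X.~Chen, X.~Deng and S.-H.~Teng. Settling the complexity of computing two-player Nash equilibria. \emph{J. ACM}, 2009.
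\bibitem{CKK21} X.~Chen, C.~Kroer and R.~Kumar. The complexity of pacing for second-price auctions. arXiv:2103.13969, 2021.
\bibitem{CL25} X.~Chen and Y.~Li. Constant inapproximability of pacing equilibria in second-price auctions. arXiv:2501.15295, 2025.
\bibitem{CP23} X.~Chen and B.~Peng. Complexity of equilibria in first-price auctions under general tie-breaking rules. \emph{STOC}, 2023.
\bibitem{CKP22} V.~Conitzer, C.~Kroer, D.~Panigrahi, O.~Schrijvers, N.~Stier-Moses, E.~Sodomka and C.~Wilkens. Pacing equilibrium in first price auction markets. \emph{Management Science}, 2022.
\bibitem{CKSS22} V.~Conitzer, C.~Kroer, E.~Sodomka and N.~Stier-Moses. Multiplicative pacing equilibria in auction markets. \emph{Operations Research}, 2022.
\bibitem{DGP09} C.~Daskalakis, P.~Goldberg and C.~Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.}, 2009.
\bibitem{DFHM24} A.~Deligkas, J.~Fearnley, A.~Hollender and T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{J. ACM}, 2024. arXiv:2209.15149.
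\bibitem{EY10} K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM J. Comput.}, 2010.
\bibitem{FGHK26} A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender and C.~Kokkalis. Settling the complexity of equilibrium computation in symmetric first-price auctions. arXiv:2603.24317, 2026.
\bibitem{FGHLP23} A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, P.~Lazos and D.~Po\c{c}as. On the complexity of equilibrium computation in first-price auctions. \emph{SIAM J. Comput.}, 2023.
\bibitem{FKL26} A.~Filos-Ratsikas, C.~Kokkalis and M.~Latifian. Nash equilibria in auctions with pacing strategies: Complexity and inefficiency. arXiv:2609.34515, 2026.
\bibitem{HS26} M.~Hajiaghayi and S.~Shin. Settling the time and structural complexity of Bertrand networks. arXiv:2611.22216, 2026.
\bibitem{HYWL26} Y.~Huang, Y.~Yan, Z.~Wang and Z.~Liu. Pacing equilibria in second-price auctions with few goods. arXiv:2605.09332, 2026.
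\bibitem{LMM03} R.~Lipton, E.~Markakis and A.~Mehta. Playing large games using simple strategies. \emph{EC}, 2003.
\bibitem{Liu26} Z.~Liu. Tight inapproximability of pacing and throttling equilibria in second-price auctions. arXiv:2608.16682, 2026.
\bibitem{Mas90} P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.}, 1990.
\bibitem{Rot69} M.~Rothkopf. A model of rational competitive bidding. \emph{Management Science}, 1969.
\bibitem{Wan10} Z.~Wang. The optimal accuracy level in asymmetric contests. \emph{B.E. J. Theor. Econ.}, 2010.
\bibitem{Yan26} Y.~Yan et al. Pacing equilibria in second-price auctions with few buyers. 2026.
\end{thebibliography}

\end{document}
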